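\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp genus bounds for hyperelliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be the smallest genus of a hyperelliptic pencil on a minimal surface of general type. We bound $g$ for all values of $K^2$ and $\chi$, improving the bound of Rito and Mart\'i S\'anchez for $K^2<4\chi-6$. For every value of $K^2-4\chi$, our bound is attained for infinitely many $\chi$. If $K^2\geq 4\chi-10$ it reads $g\leq 2\chi-3+m(m+1)$, where $m=\lfloor K^2/2\rfloor-2\chi+5$. This is the exact maximum for every pair $(\chi,K^2)$ with $K^2$ even and $4\chi-10\leq K^2\leq 8\chi-38$. In particular $g$ can grow like $4\chi^2$.
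\end{abstract}

\section{Introduction}

The question behind this paper goes back to Xiao \cite{Xi2}, who showed that a hyperelliptic surface of general type has a hyperelliptic pencil of small genus when $K^2/\chi$ stays below a constant smaller than $4$ and $\chi$ is large. Rito and Mart\'i S\'anchez \cite[Thm. 1]{RM} removed the condition on $\chi$. They proved that for $K^2<4\chi-6$ the {\em minimal genus} $g$, that is, the smallest genus of a hyperelliptic pencil on the surface, is at most
\begin{equation}\label{old}
\max\left\{\tfrac{8\chi}{4\chi-K^2-6}-1,\ 1+\tfrac{8\chi-16}{4\chi-K^2-6},\ 1+\tfrac{8\chi}{4\chi-K^2-3},\ \tfrac{3+\sqrt{1+8\chi}}{2}\right\},
\end{equation}
and they gave an example with equality, in which $(\chi,K^2,g)=(5,8,5)$.

Here we look for the optimal bound, with no restriction on $K^2$. The estimates we obtain (Theorem \ref{main} and Proposition \ref{refine}) are never weaker than (\ref{old}). They lower its order of growth by a constant factor on every line $K^2=4\chi-c$ with $c\geq7$, $c\neq10$. For instance, if $K^2=4\chi-7$, then $8\chi-1$ is replaced by $2\chi-1$.

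We then show that the estimates are sharp (Theorem \ref{sharp}). On every line $K^2=4\chi-c$, $c\in\mathbb Z$, equality holds infinitely often, and for even $K^2$ between $4\chi-10$ and $8\chi-38$ it holds for every pair of invariants.

Let $i$ be the hyperelliptic involution of the surface $S$. The bounds come from the minimal model program for the nodal surface $S/i$. The resulting model is close to the one of Xiao used in \cite{RM} and to the minimal models of plane curves of Iitaka \cite{Ii}. Schicho \cite[Lemma 8]{Sc} and Lubbes \cite[Thm. 1, Cor. 1]{Lu} used adjunction in a similar way to bound the degree of a family of rational curves on a polarized rational surface. If $i$ has no isolated fixed points, then $K_S$ descends to $S/i$ and part a) of Theorem \ref{main} is their inequality for this divisor; what is new in that part is the case of isolated fixed points, and the sharpness. Part d) rests on the slope inequality of \cite{Xi1}. Our examples start from the Du Val linear systems of \cite{ABFS}. For $K^2>4\chi$ we impose a point of high multiplicity at an isolated fixed point of an auxiliary involution, a device familiar from abelian surfaces \cite{Ba}.

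Section \ref{MR} contains the statements. Section \ref{Inv} collects the formulas on involutions that we need, and in Section \ref{Choice} we select a model of $S/i$ and a pencil on it. The inequalities for the genus of this pencil are proved in Section \ref{Bound}. Section \ref{Ex} constructs the extremal surfaces, and Section \ref{Proofs} completes the proofs.

\bigskip
\noindent{\bf Notation}

Surfaces are complex and projective. A {\em hyperelliptic pencil of genus $g$} is a linear system of dimension $1$ whose general member is irreducible, with hyperelliptic normalization of genus $g$. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$, and $\equiv$ denotes linear equivalence of divisors or $\mathbb Q$-divisors. For a minimal surface of general type $S$ we write
$$K^2=K_S^2,\qquad \chi=\chi(\mathcal O_S),\qquad d=4\chi-K^2-8.$$

\section{Main results}\label{MR}

\begin{theorem}\label{main}
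Let $S$ be a smooth minimal surface of general type having a hyperelliptic pencil, and let $g$ be its minimal genus.
\begin{description}
\item[a)] If $d\leq2$, i.e. $K^2\geq4\chi-10$, then
$$g\leq 2\chi-3+m(m+1),\qquad m:=\lfloor K^2/2\rfloor-2\chi+5.$$
\item[b)] If $2\leq d\leq\sqrt{2K^2}$, then $\displaystyle g\leq 1+\frac{K^2}{d}+\frac d2$.
\item[c)] If $\sqrt{2K^2}\leq d\leq\sqrt{18K^2}$, then $\displaystyle g\leq\max\Big\{1+\frac{2K^2}{d},\ 2+\sqrt{K^2/2}\Big\}$.
\item[d)] If $d>\sqrt{18K^2}$, then $\displaystyle g\leq 1+\frac{2K^2}{d+\sqrt{d^2-16K^2}}$.
\end{description}
\end{theorem}

In two ranges one can be more precise.

\begin{proposition}\label{refine}
Let $S$ and $g$ be as above.
\begin{description}
\item[a)] If $d\geq3$ is odd and $K^2\geq8(d+1)^2$, then $\displaystyle g\leq\frac{K^2+3}{d+1}+\frac{d-1}{2}$.
\item[b)] If $\sqrt{2(n-1)K^2}\leq d\leq\sqrt{2nK^2}$ with $n\in\{2,3,4\}$, then
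$$g\leq\left\lfloor\frac32+\frac{d^2+2K^2}{nd+\sqrt{nd^2-2n(n-1)K^2}}\right\rfloor.$$
\end{description}
\end{proposition}

\begin{theorem}\label{sharp}
These bounds are sharp in the following sense.
\begin{description}
\item[a)] Let $\chi$, $K^2$ be integers with $4\chi-10\leq K^2\leq8\chi-37$. If $K^2$ is odd, assume also $K^2\leq6\chi-17$. Then equality holds in Theorem \ref{main}, a) for some surface with these invariants.
\item[b)] For every odd $g\geq11$ and every even $d$ with $2\leq d\leq4(g-1)$, some surface gives equality in Theorem \ref{main}, b) (if $d\leq g-1$) or in Proposition \ref{refine}, b) (if $d>g-1$).
\item[c)] For every odd $d\geq3$ and every sufficiently large odd $g$, some surface gives equality in Proposition \ref{refine}, a).
\item[d)] For every pair $(\chi,K^2)$ with $d\geq11$ and $K^2\geq8(d+1)^2$, some surface has minimal genus within $4\sqrt{d+1}$ of the bound of Theorem \ref{main}, b) (for even $d$) or Proposition \ref{refine}, a) (for odd $d$).
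\item[e)] Equality occurs in Theorem \ref{main}, c) for every $g\geq3$, and in Theorem \ref{main}, d) for every $g\geq2$ and infinitely many $\chi$.
\end{description}
\end{theorem}

\begin{remark}
Theorem \ref{main} implies (\ref{old}), which concerns $d\geq-1$. For $d=-1,0,1,2$ our bounds are $2\chi-1$, $2\chi-1$, $2\chi-3$, $2\chi-3$, while the first term of (\ref{old}) is $8\chi/(d+2)-1$. The second term of (\ref{old}) exceeds the bound in b) by $\frac{(d-2)(2K^2-d^2)}{2d(d+2)}$, and it exceeds $1+2K^2/d$ by $\frac{2(d^2-2K^2)}{d(d+2)}$. The last term exceeds $2+\sqrt{K^2/2}$ when $d\geq\sqrt{2K^2}$.
\end{remark}

\begin{remark}
For $\chi\geq7$ and $K^2=8\chi-38$ we obtain surfaces with $g=4\chi^2-52\chi+179$. Since $K^2\leq9\chi$, the largest minimal genus for given $\chi$ has order exactly $\chi^2$. We do not know whether Theorem \ref{main}, a) is sharp outside the range of Theorem \ref{sharp}, a), and for $d\geq3$ we do not determine the exact maximum at every pair $(\chi,K^2)$.
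\end{remark}

\section{Involutions}\label{Inv}

A hyperelliptic pencil on $S$ defines a birational involution $i$, which is biregular because $S$ is minimal of general type. The quotient $\Sigma=S/i$ is rational. Its singularities are $t\geq0$ nodes, the images of the isolated fixed points of $i$. Let $W\to\Sigma$ be the minimal resolution and let $A$ be the sum of its $t$ exceptional $(-2)$-curves. The blow-up of $S$ at the isolated fixed points is a double cover of $W$, with smooth branch curve $B=B'+A\equiv2L$. Put
$$D=2K_W+B',\qquad\delta=-K_WD.$$
The divisors $D$ and $2K_S$ have the same pullback to the double cover. Hence $D$ is nef and big and comes from $\Sigma$. Moreover $D+A\equiv2(K_W+L)$ is even, so $\delta$ is even. The double cover formulas \cite[V.22]{BHPV}
$$K^2-t=2(K_W+L)^2,\qquad\chi=2+L(K_W+L)/2$$
give
\begin{equation}\label{inv}
D^2=2K^2,\qquad\delta=d+t.
\end{equation}
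If $|F|$ is a base point free pencil of rational curves on $W$, then $BF=(D+A)F+4$. Thus $|F|$ induces a hyperelliptic pencil on $S$ of genus $\gamma+1$, where
\begin{equation}\label{genus}
2\gamma=(D+A)F.
\end{equation}

\section{Choice of minimal model}\label{Choice}

In this section and the next we suppose $\Sigma\neq\mathbb P^2$.

\begin{proposition}\label{model}
There are a hyperelliptic pencil of genus $\gamma+1$ on $S$, a rational number $a>0$, integers $N$ and $b\geq0$, and integers $\lambda_j$, almost all zero, with $a\geq\lambda_1\geq\lambda_2\geq\cdots\geq0$ and
\begin{equation}\label{data}
D^2=Na^2+4ab-\sum\lambda_j^2,\qquad\delta=Na+2b-\sum\lambda_j,
\end{equation}
such that one of the following holds:
\begin{description}
\item[(C)] $N=8$ and $\gamma=a$;
\item[(Q)] $N=8$, $b=0$, $\gamma=a+1/2$ and $t\geq1$;
\item[(P)] $N=9$, $b=0$, $3a$ is an even integer, $2\gamma=3a-\lambda_1+\varepsilon$ and $t\geq\varepsilon$, where $\varepsilon\in\{0,1\}$ is the parity of $\lambda_1$.
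\end{description}
Each odd number occurs an even number of times among the $\lambda_j$. In cases (C) and (P), if $t=1$ then exactly two of the $\lambda_j$ are odd.
\end{proposition}

\begin{proof}
We run the minimal model program for $\Sigma$ with scaling of $D$. Let $\lambda\geq0$ be the largest number such that $D+\lambda K_\Sigma$ is nef. Write $D$ as the sum of an ample and an effective $\mathbb Q$-divisor. The cone theorem \cite[Thm. 3.7]{KM} then shows that $D+(\lambda+1)K_\Sigma$ is negative on only finitely many extremal rays, all $K_\Sigma$-negative. So $D+\lambda K_\Sigma$ vanishes on one of them, which we contract.

Suppose the contraction is birational. The strict transform $E\subset W$ of the contracted curve is a $(-1)$-curve. Its image in $\Sigma$ has self-intersection $-1+\frac12\sum(EA_k)^2<0$, where the $A_k$ are the components of $A$. Hence $EA\leq1$. Also $\lambda=DE$ has the parity of $EA$.
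\begin{itemize}
\item If $EA=0$, we contract $E$ and record the even number $\lambda$.
\item If $EA=1$, we contract $E$ and then the component of $A$ that meets it, and record the odd number $\lambda$ twice.
\end{itemize}
In both cases the image of $E$ is a smooth point. The divisor $D$ is the pullback of its image minus $\lambda$ times the sum of the (one or two) total exceptional divisors. On the new nodal surface the image of $D$ is nef and big and the image of $D+\lambda K_\Sigma$ is nef, and on its resolution the image of $D+A$ is even. So we can repeat the process, and the thresholds do not decrease.

We reach a Mori fibre space $\Sigma_0$, with threshold $a>0$. Let $W_0$ be its minimal resolution and let $D_0$, $A_0$ be the images of $D$, $A$ in $W_0$.

Suppose $\Sigma_0$ is fibred over $\mathbb P^1$, with fibre $F$. Then $D_0\equiv-aK_{W_0}+bF$ with $b\geq0$, and (\ref{genus}) gives $\gamma=a$. In particular $a$ is an integer, and so is $b$ because the fibration has a section. A singular fibre of $W_0$ consists of one $(-1)$-curve $E$ and disjoint $(-2)$-curves, so it has the form $A_1+2E+A_2$. If there are $s$ such fibres, then $\Sigma_0$ has $2s$ nodes and $K_{W_0}^2=8-2s$. We record the number $a$ another $2s$ times and obtain (C).

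Otherwise $\Sigma_0$ has Picard number $1$ and $D_0\equiv-aK_{W_0}$. A rational surface of Picard number $1$ with at most nodes is $\mathbb P^2$ or the quadric cone \cite{DMP}. For the cone, $A_0$ is the negative section of $\mathbb F_2$, and (\ref{genus}) applied to the ruling gives (Q). For $\mathbb P^2$, the divisor $D_0$ has even degree $3a$ and the last contraction has threshold $\lambda_1$. Let $|F|$ be given by the lines through the centre of this contraction. Then $DF=3a-\lambda_1$ and $AF=\varepsilon$, which gives (P).

The last two assertions follow from the construction.
\end{proof}

\section{Bound of genus}\label{Bound}

Put $\mu_j=a-\lambda_j$ for $1\leq j\leq N$, and
$$\beta=2b+\sum_{j\leq N}\mu_j,\qquad x=\lambda_{N+1}.$$
By (\ref{data}),
\begin{equation}\label{beta}
\beta-\delta=\sum_{j>N}\lambda_j\geq x,\qquad D^2=2a\beta-\sum_{j\leq N}\mu_j^2-\sum_{j>N}\lambda_j^2.
\end{equation}
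Thus $\beta$ is an integer, and $\beta>0$ because $D^2>0$. In case (Q) all $\mu_j$ are at least $1/2$. In case (P) we have $2(\gamma-a)=\mu_1+\varepsilon$, and $3\mu_1$ is an integer of parity $\varepsilon$. In all cases $a\geq2\gamma/3$ if $\gamma\geq2$.

The following lemma is our main tool.

\begin{lemma}\label{key}
If $0\leq c\leq\beta$, then
$$D^2-2\gamma c+c^2\geq(\beta-c)(a-c)+x(\delta-c).$$
If $\gamma\geq3$, then $\beta\geq2$.
\end{lemma}

\begin{proof}
Let $P=a+\lambda_N$, so that $a+x\leq P\leq2a$. We have
$$D^2=4ab+\sum_{j\leq N}\mu_j(a+\lambda_j)-\sum_{j>N}\lambda_j^2\geq P\beta-x(\beta-\delta).$$
Also $P+\beta=2a+2b+\mu_1+\cdots+\mu_{N-1}\geq2\gamma$. This is clear in cases (C) and (Q), and in case (P) it holds because $\mu_j\geq\varepsilon/3$. Therefore
$$D^2-2\gamma c+c^2\geq(P-c)(\beta-c)-x(\beta-\delta),$$
and $P\geq a+x$ gives the inequality.

Suppose $\gamma\geq3$ and $\beta=1$. Then $a$ is an integer, since otherwise every $\mu_j$ is at least $1/3$. Hence $b=0$, $\lambda_1=\cdots=\lambda_{N-1}=a$, $\lambda_N=a-1$ and $\gamma=a$. The number $a$ is even: in case (P) because $3a$ is, and in case (C) because it occurs seven times. So $a\geq4$, and the odd number $a-1$ occurs at least twice. Now (\ref{beta}) gives $D^2\leq2a-1-(a-1)^2<0$, a contradiction.
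\end{proof}

\begin{proposition}\label{ineq}
The following hold.
\begin{description}
\item[a)] If $m\geq0$ is an integer, $\delta\geq2-2m$ and $\gamma\geq3$, then $D^2\geq4\gamma-4-4m^2$.
\item[b)] If $0<d<\gamma$, then $D^2\geq2\gamma d-d^2$.
\item[c)] If $d>0$, then $D^2\geq\min\{\gamma d,\ 4(\gamma-1)^2\}$.
\item[d)] If $d\geq3$ is odd, $c=d+1$ and $D^2\geq16c^2$, then $2\gamma c-D^2\leq c^2-4c+6$.
\end{description}
\end{proposition}

\begin{proof}
a) We have $a\geq2$ and $\beta\geq2$. Put $y=x-2m$. Lemma \ref{key} with $c=2$ gives
$$D^2-4\gamma+4+4m^2\geq(\beta-2)(a-2)-2my.$$
If $y\leq0$ we are done. If $y>0$, then $\beta-2\geq y$ by (\ref{beta}), and $a\geq y+2m$. So the right side is at least $y(y-2)\geq-1$. The left side is an even integer, hence it is nonnegative.

\smallskip
b) If $d\leq a$, take $c=d$ in Lemma \ref{key}. If $d>a$, then $\gamma>a+1$, so we are in case (P) with $\mu_1>1$. Thus $\gamma\leq a+\mu_1$. As $\delta>a\geq\mu_1$,
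$$D^2\geq9a^2-\lambda_1(9a-\delta)\geq a^2+8a\mu_1\geq\gamma^2\geq2\gamma d-d^2.$$

c) By (\ref{data}),
\begin{equation}\label{lin}
D^2-a\delta=2ab+\sum\lambda_j(a-\lambda_j)\geq0,
\end{equation}
which settles case (C). Put $c=\gamma-1$. Distinguishing $d\leq4c$ and $d>4c$, we see that $cd+4c\geq\min\{\gamma d,4c^2\}$. In case (Q) we have $\lambda_j\leq c$, so
$$D^2\geq8a^2-c(8a-\delta)\geq cd+4c.$$
In case (P) we have $3a=2\gamma-\varepsilon+\lambda_1$ and $\delta\geq d+\varepsilon$. Hence $D^2\geq9a^2-\lambda_1(9a-\delta)\geq f(\lambda_1)$, where
$$f(\lambda)=\lambda(d+\varepsilon)+(2\gamma-\varepsilon+\lambda)(2\gamma-\varepsilon-2\lambda).$$
This function is concave, and $0\leq\lambda_1\leq\gamma-\varepsilon$ because $3\mu_1\geq\varepsilon$. At the endpoints, $f(0)\geq4c^2$, and $f(\gamma-\varepsilon)$ equals $\gamma d$ if $\varepsilon=0$ and $cd+4c+1$ if $\varepsilon=1$.

\smallskip
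d) Since $\delta$ is even, $\beta\geq\delta\geq c$. Suppose the inequality fails. Then $\gamma>8c$, so $a>5c$. If $\beta>c$, Lemma \ref{key} gives $2\gamma c-D^2<c^2-4c$, contrary to our assumption. Hence $\beta=\delta=c$, $t=1$, $\lambda_j=0$ for $j>N$, and $2\gamma c-D^2$ equals
$$U:=2(\gamma-a)c+\sum\mu_j^2.$$
We check that $U\leq c^2-4c+6$ in every case, which is a contradiction.

In case (C), and in case (P) with $\mu_1=0$, we have $\gamma=a$. Exactly two $\lambda_j$ are odd, and they are equal. If $a$ is even, two $\mu_j$ are equal to an odd number $\kappa\leq c/2$, and
$$U\leq2\kappa^2+(c-2\kappa)^2=c^2-4c+6-(\kappa-1)(4c-6\kappa-6)\leq c^2-4c+6.$$
If $a$ is odd, six $\mu_j$ are odd, so $c\geq6$ and $U\leq5+(c-5)^2$.

In case (Q), $U\leq c+7/4+(c-7/2)^2=c^2-6c+14$, and $c\geq4$.

In case (P) with $\mu_1>0$,
$$U\leq c(\mu_1+\varepsilon+\mu_9)=c(c+\varepsilon-\mu_2-\cdots-\mu_8).$$
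If $\varepsilon=0$, all $\mu_j$ are at least $2/3$. If $\varepsilon=1$, then $\lambda_3<\lambda_1$, so $\mu_j>1$ for $j\geq3$. Either way $U\leq c(c-4)$.
\end{proof}

For $c>0$ and real $z$ define
$$\varphi(c,z)=\max_{n\in\mathbb Z}\big(nc^2-(nc-z)^2\big).$$
The maximum is attained at $n=\lceil z/c\rceil$. The function $\varphi$ is continuous, its slope in $z$ lies in $[0,2c]$, and $\varphi(c,z+c)=\varphi(c,z)+c^2$. For $z>0$ it is strictly increasing in $c$. For numbers in $[0,c]$ with a given sum, the sum of squares is largest when all but one of them are $0$ or $c$. This gives
\begin{equation}\label{squares}
-\sum\lambda_j^2\geq\varphi\Big(c,-\sum\lambda_j\Big)\qquad\mbox{if }c\geq\lambda_1.
\end{equation}

\begin{proposition}\label{phi}
Let $\alpha=a$ in cases (C) and (Q), and $\alpha=(3a-\lambda_1)/2$ in case (P), so that $\gamma\leq\alpha+1/2$. If $0<d<4\alpha$, then $D^2\geq\varphi(\alpha,d)$.
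\end{proposition}

\begin{proof}
In cases (C) and (Q), (\ref{data}) and (\ref{squares}) give
$$D^2\geq4ab+\varphi(a,\delta-2b)\geq\varphi(a,\delta)\geq\varphi(a,d).$$

In case (P) write $d=q\alpha+r$ with $q\in\{0,1,2,3\}$ and $0\leq r<\alpha$. Then $\varphi(\alpha,d)=q\alpha^2+2\alpha r-r^2\leq4\alpha^2$. Put $p=\alpha-\lambda_1\in[0,\alpha]$. We have $3a=3\alpha-p$ and $\sum\lambda_j\leq9\alpha-3p-d$. So $D^2$ is at least each of
\begin{align*}
f_1(p)&=(3\alpha-p)^2-(8-q)(\alpha-p)^2-\big(\alpha-r+(5-q)p\big)^2,\\
f_2(p)&=(3\alpha-p)^2-(\alpha-p)(9\alpha-3p-d).
\end{align*}
The first estimate follows from (\ref{squares}) with $c=\lambda_1$, using the term $n=q-8$; it is trivial if $\lambda_1=0$. The second follows from $\sum\lambda_j^2\leq\lambda_1\sum\lambda_j$.

Both functions are concave, $f_1(0)=\varphi(\alpha,d)$ and $f_2(\alpha)=4\alpha^2$. At $p_0=r/(6-q)$,
$$f_1(p_0)=f_2(p_0)=q\alpha^2+2\alpha r-\frac{8-q}{(6-q)^2}\,r^2\geq\varphi(\alpha,d).$$
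We conclude by using $f_1$ on $[0,p_0]$ and $f_2$ on $[p_0,\alpha]$.
\end{proof}

\section{Construction of examples}\label{Ex}

To compute the minimal genus of an example we must control all of its hyperelliptic pencils.

\begin{lemma}\label{lower}
Let $W$ be a smooth rational surface and $B'+A\equiv2L$ a reduced curve on $W$ with at most nodes. Here either $A=0$ and $t=0$, or $A$ is a $(-2)$-curve disjoint from $B'$ and $t=1$. Suppose that $D=2K_W+B'$ is nef and big and that $|K_W+L|$ defines a birational map.

Then the smooth minimal model $S$ of the double cover branched along $B'+A$ is of general type and satisfies (\ref{inv}). The general member of any hyperelliptic pencil on $S$ is a double cover of a moving rational curve $F\subset W$, and has genus at least $1+DF/2$. In particular, if $a\geq0$ and $|D+aK_W|\neq\emptyset$, then $g\geq a+1$.
\end{lemma}

\begin{proof}
Resolve the nodes of the cover and contract the $(-1)$-curve over $A$. The bicanonical divisor of the resulting surface is induced by $D$, so this surface is $S$, and (\ref{inv}) follows as before.

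The canonical map of $S$ is the composition of the cover with the map given by $|K_W+L|$, so it has degree $2$. The involution of a hyperelliptic pencil has rational quotient, hence acts as $-1$ on $H^0(K_S)$. The canonical map therefore factors through it, so it is the covering involution. For the general member $C$ of the pencil, with image $F$, we get $2g(C)-2\geq K_SC=DF$. Finally, the moving rational curve $F$ is nef and satisfies $-K_WF\geq2$, so $DF\geq2a$.
\end{proof}

We use two known results.
\begin{description}
\item[(H)] On a smooth rational surface $Y$ with $|-K_Y|\neq\emptyset$, a nef divisor $G$ with $-K_YG\geq2$ is base point free \cite[Thm. III.1]{Ha}.
\item[(R)] If $H$ is a nef divisor on a smooth surface $W$, $H^2\geq10$, and $HC\geq3$ for every curve $C$ through a very general point, then $|K_W+H|$ defines a birational map. This follows from \cite[Thm. 1]{Re}.
\end{description}
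We apply (R) to $H=L-A$; then $|K_W+L|$ is birational as well.

Fix a smooth curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. Let $Y$ be obtained by $k\leq8$ successive blow-ups at points of this curve and of its strict transforms. Repetitions are allowed, and the distinct points are very general. Let $\Gamma\in|-K_Y|$ be the strict transform of the curve, $E_1,\ldots,E_k$ the total exceptional divisors, and $F$ a ruling. The curve $\Gamma$ is nef.

\begin{lemma}\label{nef}
Every irreducible curve $C\neq\Gamma$ on $Y$ with $C\Gamma=0$ is an exceptional $(-2)$-curve. Suppose $k=8$, and let $G$ be a $\mathbb Q$-divisor with $G\Gamma>0$ which is nonnegative on these curves. Then
\begin{equation}\label{hodge}
2GC\geq\frac{C\Gamma}{G\Gamma}\,G^2+\frac{G\Gamma}{C\Gamma}\,C^2\qquad\mbox{whenever }C\Gamma>0.
\end{equation}
Moreover $G$ is nef if $G^2\geq(G\Gamma)^2$, or if $G$ is integral, $G\Gamma=2$ and $G^2>0$.
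\end{lemma}

\begin{proof}
A non-exceptional curve disjoint from $\Gamma$ would cut out on the $(2,2)$-curve a nonzero divisor supported at the chosen points. This is impossible for very general points. If $k=8$, then $\Gamma^2=0$ and $(C\Gamma)G-(G\Gamma)C$ is orthogonal to $\Gamma$. By the index theorem its square is nonpositive, which is (\ref{hodge}). An irreducible curve with $C\Gamma>0$ has either $C^2\geq0$, or $C^2=-1$ and $C\Gamma=1$. So (\ref{hodge}) gives $GC\geq0$ under the first hypothesis and $GC>-1$ under the second.
\end{proof}

Our first family has $W=Y$.

\begin{proposition}\label{first}
Let $a\geq10$ and $b\geq0$ be even, and let $\mu_1,\ldots,\mu_k$ be integers in $[0,a]$, with $k\leq8$. Suppose that either all $\mu_j$ are even and $t=0$, or $k=8$, $\mu_7=\mu_8=1$, the other $\mu_j$ are even and $t=1$. If $\delta:=(8-k)a+2b+\sum\mu_j>0$, there is a surface with
$$2K^2=(8-k)a^2+4ab+\sum\mu_j(2a-\mu_j),\qquad d=\delta-t,\qquad g\geq a+1.$$
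\end{proposition}

\begin{proof}
Choose distinct points, except that for $t=1$ the last two coincide and $A=E_7-E_8$. Put
$$D=a\Gamma+bF+\sum\mu_jE_j,\qquad B'\equiv D+2\Gamma,\qquad H\equiv(B'-A)/2.$$
Each of these integral classes is a nonnegative combination of $\Gamma$, $F$ and exceptional curves, and is nonnegative on the exceptional curves. So all three are nef. Since $B'\Gamma\geq2$ and $B'A=0$, by (H) we can take $B'$ smooth and disjoint from $A$.

The divisor $H-(a/2+1)\Gamma$ is effective. Hence $HC\geq6$ for curves $C$ through a general point, by Lemma \ref{nef}, and $H^2\geq12$ if $H\Gamma\geq2$. If $H\Gamma=1$, then $k=8$ and $H\equiv(a/2+1)\Gamma+E_j$ for some $j$, so $H^2=a+1$. Thus (R) applies. As $D+aK_Y$ is effective, Lemma \ref{lower} gives the result.
\end{proof}

In the second family $W$ is birational to a double cover of $Y$.

\begin{proposition}\label{second}
Let $t\in\{0,1\}$, and let $\chi$, $m$ be integers with $0\leq m\leq2\chi-14$. If $t=1$, assume also $m\leq\chi-4$. Then there is a surface $S$ with
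$$\chi(\mathcal O_S)=\chi,\qquad K^2=4\chi-10+2m+t,\qquad g\geq2\chi-3+m(m+1).$$
\end{proposition}

\begin{proof}
{\em The surface $W$.} Let $Y$ be given by the points $p_1,p_1,p_2,p_2,p_3,p_3,p_4,p_4$, where the $p_j$ are distinct except that $p_1=p_2$ if $t=1$. The $(-2)$-curves of $Y$ are the four disjoint curves $T_j=E_{2j-1}-E_{2j}$ and, if $t=1$, the curve $E_2-E_3$.

The divisor $\Gamma+\sum T_j$ is smooth and even. Let $f:X\to Y$ be the double cover branched along it. The surface $X$ is birational to a double quadric branched along a $(2,2)$-curve, hence is rational. Write $f^*\Gamma=2\Delta$ and $f^*T_j=2Z_j$. The $Z_j$ are $(-1)$-curves and $K_X\equiv-\Delta+\sum Z_j$.

Let $\sigma:X\to W$ contract $Z_1,Z_2,Z_3$, and identify divisors on $W$ with their pullbacks. With $Z=Z_4$ we have $K_W\equiv-\Delta+Z$. Define effective divisors on $W$ by
$$\begin{array}{lll}
E=\frac12f^*(E_1+E_2),&A=0&\mbox{if }t=0,\\[3pt]
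E=\frac12f^*(E_3+E_4),&A=\frac12f^*(E_1+E_2-E_3-E_4)&\mbox{if }t=1.
\end{array}$$
In the second case $A$ is a $(-2)$-curve, the image of $f^{-1}(E_2-E_3)$. We have $\Delta^2=\Delta A=0$, $\Delta E=1$, $E^2=Z^2=-1$ and $EA=t$, and $Z$ is orthogonal to $\Delta$, $E$ and $A$.

\smallskip
{\em The divisors.} The number $a=2\chi-4+m(m+1)$ is even. Put
$$H=(a/2+1)\Delta+E-(m+1)Z,\qquad D=a\Delta+2E+A-2mZ.$$
Then $D\equiv2K_W+2H+A$, and
$$H^2=2\chi-4-m\geq10,\qquad D^2=2(4\chi-10+2m+t),\qquad-K_WD=2-2m.$$
We can write $H=f^*H_Y$ and $D=f^*D_Y$ with $\mathbb Q$-divisors $H_Y$, $D_Y$ that are nonnegative on the $(-2)$-curves of $Y$. They satisfy $H_Y\Gamma=1$, $H_Y^2\geq5$, $D_Y\Gamma=2$ and $D_Y^2\geq18$. By Lemma \ref{nef} both are nef. If $C$ is an irreducible curve through a very general point of $X$, then $f(C)^2\geq0$ and $f(C)\Gamma\geq1$, so (\ref{hodge}) gives $HC\geq H_Yf(C)\geq5/2$. Thus (R) applies to $H$.

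\smallskip
{\em The branch curve.} We need a curve $B'\equiv2H+A$ with at most nodes and disjoint from $A$.

If $t=0$, the divisor $2H_Y=(a/2+1)\Gamma+E_1+E_2-(m+1)T_4$ is integral, and base point free by (H). Its general member is smooth, transverse to $\Gamma+T_4$ and disjoint from $T_1,T_2,T_3$. We take for $B'$ its preimage.

If $t=1$, consider the class
$$G\equiv\tfrac12\big((a+1)\Gamma+E_1+E_2+E_3+E_4-T_3-(2m+3)T_4\big).$$
It is integral because $\Gamma+\sum T_j$ is even. It is orthogonal to $T_1$, $T_2$ and $E_2-E_3$, and
$$G\Gamma=2,\qquad GT_3=1,\qquad GT_4=2m+3,\qquad G^2=4(\chi-3-m)>0.$$
By Lemma \ref{nef} and (H), $|G|$ is base point free. For general $G$ the curve $f^*G$ is smooth and meets $Z_3$ transversally at one point. So $\sigma(f^*G)$ is smooth. It is transverse to the disjoint curves $\Delta$ and $Z$, and it does not meet $A$. We take $B'=\sigma(f^*G)+\Delta+Z$.

\smallskip
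Finally $D+aK_W\equiv2E+A+(a-2m)Z$ is effective. Lemma \ref{lower}, with $L=H+A$, gives a surface with the stated invariants and $g\geq a+1$.
\end{proof}

\section{Proof of main results}\label{Proofs}

If $\Sigma=\mathbb P^2$, let $h$ be the degree of $D$. Then $K^2=h^2/2$ and $d=3h=\sqrt{18K^2}$, so the only bound to be checked is Theorem \ref{main}, c). A general pencil of lines gives $g\leq h/2+2=2+\sqrt{K^2/2}$. In the next two proofs we may therefore use Section \ref{Bound}. Recall that $D^2=2K^2$ and $g\leq\gamma+1$.

\begin{proof}[Proof of Theorem \ref{main}]
a) It suffices to prove $\gamma\leq\lfloor K^2/2\rfloor+1+m^2$. The right side is at least $2$, since $m$ is odd when $K^2=1$. So assume $\gamma\geq3$. The smallest even integer not less than $d$ is $2-2m$, hence $\delta\geq2-2m$. Proposition \ref{ineq}, a) gives $\gamma\leq K^2/2+1+m^2$, and $\gamma$ is an integer.

b) If $\gamma>d$, use Proposition \ref{ineq}, b). Otherwise $\gamma\leq d\leq K^2/d+d/2$.

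c) This follows from Proposition \ref{ineq}, c).

d) In cases (Q) and (P) we have $\delta\leq9a$, so (\ref{lin}) gives $d^2\leq\delta^2\leq18K^2$. Hence we are in case (C), and $\gamma=a\leq2K^2/d<d/9$. By (\ref{data}),
$$D^2-2a\delta+8a^2=\sum\lambda_j(2a-\lambda_j)\geq0,$$
so $4a^2-da+K^2\geq0$. As $a<d/8$, it is at most the smaller root of this quadratic polynomial, which is $2K^2/(d+\sqrt{d^2-16K^2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refine}]
Part a) is a rearrangement of Proposition \ref{ineq}, d).

For b), note that $\varphi(d/n,d)=d^2/n$ for every positive integer $n$. So the solution $\alpha_0$ of $\varphi(\alpha_0,d)=2K^2$ lies in $[d/n,\,d/(n-1)]$. It is the smaller root of $n\alpha_0^2-(n\alpha_0-d)^2=2K^2$, namely
$$\alpha_0=\frac{d^2+2K^2}{nd+\sqrt{nd^2-2n(n-1)K^2}}.$$
If $\alpha\leq d/4$, then clearly $\alpha\leq\alpha_0$. If $\alpha>d/4$, the same holds by Proposition \ref{phi}. Thus $g\leq\alpha_0+3/2$.
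\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
a) Write $K^2=4\chi-10+2m+t$ with $t\in\{0,1\}$. The hypotheses become those of Proposition \ref{second}.

b) Put $a=g-1$ and write $d=(n-1)a+r$ with $1\leq n\leq4$ and $0<r\leq a$. Apply Proposition \ref{first} with $k=9-n$, $b=0$, $\mu_1=r$ and the other $\mu_j$ zero. Then $2K^2=\varphi(a,d)$, so the relevant upper bound equals $a+1$.

c) Apply Proposition \ref{first} with $a$ large, $k=8$, $b=0$, $\mu_1=d-1$, $\mu_7=\mu_8=1$ and the other $\mu_j$ zero. Then $2K^2=2a(d+1)-(d-1)^2-2$, and the upper bound again equals $a+1$.

d) Let $t\in\{0,1\}$ be the parity of $d$, and put
$$e=(d+t)/2\geq6,\qquad u=\lceil\sqrt{8e}\,\rceil-2,\qquad y_1=e-t-u\geq0.$$
Choose an integer $R\in[0,2e)$ such that $(K^2+t)/2+y_1^2+R=ae$ with $a$ even. Since $4$ divides $K^2+d$, the numbers $R$ and $u$ have the same parity. Write $R=y_2^2+\cdots+y_5^2$ with integers $y_j\geq0$. The sum $y_2+\cdots+y_5$ is at most $2\sqrt R<u+2$ and has the parity of $u$. So $b=u-y_2-\cdots-y_5$ is even and nonnegative.

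As $a\geq8(d+1)$, Proposition \ref{first} applies with $k=8$, $\mu_j=2y_j$ for $j\leq5$, $\mu_6=0$ and $\mu_7=\mu_8=t$. It gives a surface with the prescribed invariants and
$$g-1\geq a\geq\frac{K^2}{2e}+2y_1-e\geq\frac{K^2}{2e}+e-4\sqrt{2e}.$$
The upper bound for $g-1$ is at most $K^2/(2e)+e$.

e) Take a double plane branched along a smooth curve of degree $h+6$, with $h\geq2$ even. Pencils of lines give genus $h/2+2$. By Lemma \ref{lower}, all other hyperelliptic pencils have genus at least $h+1$. So $g=h/2+2=2+\sqrt{K^2/2}$.

Finally, take a double cover of $\mathbb P^1\times\mathbb P^1$ branched along a smooth curve of bidegree $(2a+4,2a'+4)$, with $a'>2a\geq2$. Then $K^2=4aa'$ and $d=4(a+a')>\sqrt{18K^2}$. The bound of Theorem \ref{main}, d) equals $a+1$, and Lemma \ref{lower} gives $g\geq a+1$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[ABFS]{ABFS} E. Arbarello, A. Bruno, G. Farkas and G. Sacc\`a, {\em Explicit Brill--Noether--Petri general curves}, Comment. Math. Helv. 91 (2016).

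\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, {\em Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Ba]{Ba} T. Bauer, {\em Seshadri constants and periods of polarized abelian varieties}, with an appendix by T. Bauer and T. Szemberg, Math. Ann. 312 (1998).

\bibitem[DMP]{DMP} I. Dolgachev, M. Mendes Lopes and R. Pardini, {\em Rational surfaces with many nodes}, Compositio Math. 132 (2002).

\bibitem[Ha]{Ha} B. Harbourne, {\em Anticanonical rational surfaces}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[Ii]{Ii} S. Iitaka, {\em Birational geometry of plane curves}, Tokyo J. Math. 22 (1999).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lu]{Lu} N. Lubbes, {\em A degree bound for families of rational curves on surfaces}, arXiv:1402.2454.

\bibitem[Re]{Re} I. Reider, {\em Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

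\bibitem[RM]{RM} C. Rito and M. Mart\'i S\'anchez, {\em Hyperelliptic surfaces with $K^2<4\chi-6$}, arXiv:1112.6359.

\bibitem[Sc]{Sc} J. Schicho, {\em A degree bound for the parameterization of a rational surface}, J. Pure Appl. Algebra 145 (2000).

\bibitem[Xi1]{Xi1} G. Xiao, {\em Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).

\bibitem[Xi2]{Xi2} G. Xiao, {\em Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. 57 (1987).

\end{thebibliography}

\end{document}
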